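\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ls}{L_N^{\star}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\toP}{\overset{\mathrm{P}}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Charged polymers in the attractive regime:\\
a short proof that the transition is of first order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Khoshnevisan and Wouts proved that the quenched charged polymer of Garel
and Orland has a first-order phase transition. We give a short,
self-contained proof of their theorem, in every dimension and under the same
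hypotheses.

Paths that visit no site too often contribute asymptotically a constant to
the partition function. The other paths are exponentially rare, and one
application of H\"older's inequality then forces the free energy to leave
zero with a positive slope.

The same splitting characterizes the delocalized phase. Above the critical
point it gives a larger lower bound for the maximum local time than the
original one, with an exponentially small exceptional probability.

\medskip
\noindent\textit{Keywords:} Charged polymers, quenched measure, first-order
phase transition, H\"older's inequality.

\medskip
\noindent\textit{AMS subject classification:} Primary: 60K35; Secondary: 60K37.
\end{abstract}

\section{Introduction and main results}

\subsection{The model}

Fix $d\geqslant1$. On a probability space with measure $\P$, take a simple
random walk $S=\{S_i\}_{i\geqslant0}$ on $\mathbf{Z}^d$ started at the origin
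and, independently of it, i.i.d.\ real \emph{charges}
$\{q_i\}_{i\geqslant0}$. The \emph{local time} and the \emph{total charge} at
a site $x$ are
\[
  L_N^x:=\sum_{0\leqslant i<N}\one_{\{S_i=x\}},\qquad
  Q_N^x:=\sum_{0\leqslant i<N}q_i\one_{\{S_i=x\}}.
\]
The \emph{maximum local time} and the \emph{energy} are
\[
  \Ls:=\max_x L_N^x,\qquad H_N:=\sum_x(Q_N^x)^2 .
\]
Write $\Q_N:=\sigma(q_0,\dots,q_{N-1})$. At inverse temperature
$\beta\in\mathbf{R}$, the \emph{partition function} and the \emph{quenched
polymer measure} are
\[
  Z_N(\beta):=\E\big[\e^{\beta H_N/N}\,\big|\,\Q_N\big],\qquad
  \P_N^\beta(A):=\frac{\E\big[\e^{\beta H_N/N}\one_A\,\big|\,\Q_N\big]}{Z_N(\beta)} .
\]
Throughout the paper we assume that
\begin{equation}\label{eq:hyp}
  \E q_0=0,\qquad \E q_0^2=1,\qquad
  \E\e^{tq_0}\leqslant\e^{\kappa t^2/2}\quad\text{for all }t\in\mathbf{R},
\end{equation}
where $\kappa<\infty$ is the least constant with this property. Expanding at
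$t=0$ shows that $\kappa\geqslant1$.

The model was proposed by Garel and Orland \cite{GO88a,GO88b} to describe the
folding of biopolymers. Its rigorous theory is due to Hu, Khoshnevisan and
Wouts \cite{HKW}. Their central result is that the polymer passes from a
delocalized phase to a localized one through a first-order transition. They
also describe its shape for large $\beta$, including localization on four
points. That part of their work is separate from the transition, and we
neither use nor reprove it.

For walks that attract themselves at strength $1/N$ without random charges,
a diffusive phase was found by Brydges and Slade \cite{BS95} and a collapsed
phase by Bolthausen and Schmock \cite{BS97}. Upper tails of the energy of a
charged polymer are studied in \cite{A08}. The later papers
\cite{CHPP,BHP,Poi} treat models in which like charges repel and the energy
is not divided by $N$. We know of no proof of the first-order transition in
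the present model other than that of \cite{HKW}.

The rest of this section states the results and compares our argument with
the original one. Section~\ref{sec:proofs} contains the proofs, apart from one
elementary random-walk estimate, which is proved in the appendix. No result
of \cite{HKW} is assumed. Statement numbers from that paper refer to its
arXiv version.

\subsection{The delocalized phase}

Following \cite{HKW}, put
\[
  \D:=\big\{\beta\in\mathbf{R}:\ Z_N(\beta)\toP\e^\beta
  \text{ as }N\to\infty\big\},\qquad \beta_c:=\sup\D,
\]
where $\toP$ is convergence in probability. The first statement is
\cite[Theorem 1.1]{HKW}.

\begin{theorem}\label{thm:D}
Under \eqref{eq:hyp}, $\D$ is an interval and $(-\infty,1/\kappa)\subseteq\D$.
For each $\beta\in\mathbf{R}$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\beta\in\D$;
\item[\rm(b)] $\big\|\P_N^\beta-\P[\,\cdot\,|\,\Q_N]\big\|_{\rm TV}\toP0$;
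\item[\rm(c)] $\P_N^\beta\{\Ls\leqslant\varepsilon N\}\toP1$ for every
$\varepsilon>0$.
\end{enumerate}
\end{theorem}

Here $\|\mu-\nu\|_{\rm TV}:=\sup_A|\mu(A)-\nu(A)|$. By (b) and Donsker's
theorem, for $\beta\in\D$ the polymer has the same Brownian scaling limit as
the walk.

\subsection{The first-order transition}

Since $\beta_c\geqslant1/\kappa>0$, the free energy is needed only for
$\beta\geqslant0$.

\begin{proposition}\label{prop:F}
For every $\beta\geqslant0$, the limit
$\digamma(\beta):=\lim_{N\to\infty}N^{-1}\ln Z_N(\beta)$ exists a.s.\ and in
$L^1(\P)$. It is a finite nonnegative constant, and $\digamma$ is convex on
$[0,\infty)$.
\end{proposition}

The main result is the following form of \cite[Theorem 1.5]{HKW}.

\begin{theorem}\label{thm:fo}
Under \eqref{eq:hyp}, $\beta_c$ is finite, $\digamma(\beta_c)=0$, and
$\digamma(\beta)>0$ for every $\beta>\beta_c$. The transition is of first
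order:
\begin{equation}\label{eq:fo}
  \lim_{\beta\downarrow\beta_c}\frac{\digamma(\beta)}{\beta-\beta_c}\in(0,\infty).
\end{equation}
Finally, for $\beta>\beta_c$ and $0<\varepsilon<1$, almost surely,
\begin{equation}\label{eq:jump}
  \limsup_{N\to\infty}\frac1N\ln\P_N^\beta\left\{\frac{\Ls}{N}\leqslant
  \frac{1-\varepsilon}{\beta}\Big(\digamma(\beta)+\frac1{2\kappa}\Big)\right\}
  \leqslant-\varepsilon\digamma(\beta)<0 .
\end{equation}
\end{theorem}

In \cite{HKW}, the last assertion is that for all $\beta>\beta_c$ and
$\varepsilon>0$,
\[
  \P_N^\beta\left\{\frac{\Ls}{N}\geqslant\frac{1-\varepsilon}{\beta}
  \max\Big(\digamma(\beta),\frac1{2\kappa}\Big)\right\}\toP1 .
\]
This is trivial for $\varepsilon\geqslant1$ and follows from \eqref{eq:jump}
otherwise. Thus \eqref{eq:jump} replaces the maximum by a sum, and
convergence in probability by almost sure convergence at an exponential rate.

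\subsection{On the two proofs}

Several ingredients are taken from \cite{HKW}: truncation according to the
size of $\Ls$, Gaussian linearization of the square, the inequality
\eqref{eq:CS}, the subadditivity proof of Proposition~\ref{prop:F}, and the
use of a single path to bound $Z_N$ from below. The argument is simpler in
three places.

First, \cite{HKW} obtains \eqref{eq:fo} from a differential inequality that
involves the limiting probability of localization. That inequality comes from
estimates on the joint law of $H_N$ and $\Ls$ under the polymer measure
(Lemmas 2.6--2.8 there), made uniform over an interval of temperatures and
then integrated. It is used once to prove that $\digamma>0$, and again to
bound the slope. Here both conclusions come from the single H\"older
inequality \eqref{eq:holder}. An inequality of this form appears in
\cite[Remark 1.3]{HKW}, where it gives a rate of convergence when both
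temperatures lie in $\D$. Our observation is that, for temperatures outside
$\D$, it proves the first-order transition.

Second, \cite{HKW} finds the limit of the truncated partition function by
expanding the Laplace and Fourier transforms of the charges, bounding an
exponential moment of the self-intersection local time through the local
limit theorem, and applying a second-moment argument (Lemmas 2.2--2.4 there).
We use a variance bound and uniform integrability.

Third, the large-deviation theorem of Jain and Pruitt \cite{JP87} is not
needed. A Chernoff bound suffices.

\section{Proofs}\label{sec:proofs}

\subsection{The truncated partition function}

For $a>0$, split $Z_N(\beta)=Z_N^a(\beta)+W_N^a(\beta)$, where
\begin{align*}
  Z_N^a(\beta)&:=\E\big[\e^{\beta H_N/N}\one_{\{\Ls\leqslant aN\}}\,\big|\,\Q_N\big],\\
  W_N^a(\beta)&:=\E\big[\e^{\beta H_N/N}\one_{\{\Ls>aN\}}\,\big|\,\Q_N\big].
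\end{align*}

\begin{proposition}\label{prop:Z}
Let $a>0$ and $\beta\in\mathbf{R}$ satisfy $2\kappa\beta a<1$. Then
$Z_N^a(\beta)\to\e^\beta$ in $L^1(\P)$. In particular, $\beta\in\D$ if and
only if $W_N^a(\beta)\toP0$.
\end{proposition}

We deduce this from two lemmas, whose proofs follow it.

\begin{lemma}\label{lem:lln}
$H_N/N\toP1$ as $N\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:gauss}
If $a>0$, $\beta\geqslant0$ and $2\kappa\beta a<1$, then for all $N\geqslant1$,
\[
  \E\big[\e^{\beta H_N/N}\one_{\{\Ls\leqslant aN\}}\big]
  \leqslant\exp\Big(\frac{\kappa\beta}{1-2\kappa\beta a}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
Let $Y_N:=\e^{\beta H_N/N}\one_{\{\Ls\leqslant aN\}}$. By
Lemmas~\ref{lem:lln} and~\ref{lem:LT}, $Y_N\toP\e^\beta$. If
$\beta\leqslant0$, then $0\leqslant Y_N\leqslant1$. If $\beta>0$, choose $p>1$
with $2\kappa p\beta a<1$. Lemma~\ref{lem:gauss} at $p\beta$ then gives
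$\sup_N\E Y_N^p<\infty$. In both cases $\{Y_N\}$ is uniformly integrable, so
$\E|Z_N^a(\beta)-\e^\beta|\leqslant\E|Y_N-\e^\beta|\to0$.
\end{proof}

In the next two proofs we condition on $S$. The variables $Q_N^x$ are then
independent, $Q_N^x$ is a sum of $L_N^x$ independent charges, and
$\sum_xL_N^x=N$.

\begin{proof}[Proof of Lemma \ref{lem:lln}]
Let $m:=\E q_0^4\in[1,\infty)$. A sum of $\ell$ independent charges has second
moment $\ell$ and fourth moment $\ell m+3\ell(\ell-1)\leqslant3m\ell^2$. Hence
\[
  \E[H_N\,|\,S]=N,\qquad
  \Var(H_N\,|\,S)\leqslant3m\sum_x(L_N^x)^2\leqslant3mN\Ls .
\]
Therefore $\E[(H_N/N-1)^2]\leqslant3m\,\E[\Ls/N]$, which tends to $0$ by
Lemma~\ref{lem:LT} and the bound $\Ls\leqslant N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
Let $\xi$ be standard normal and independent of the walk and the charges. Put
$u_x:=2\kappa\beta L_N^x/N$. On $\{\Ls\leqslant aN\}$ we have
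$u_x\leqslant2\kappa\beta a<1$, and \eqref{eq:hyp} gives
\[
  \E\big[\e^{\beta(Q_N^x)^2/N}\,\big|\,S\big]
  =\E\big[\e^{\sqrt{2\beta/N}\,\xi Q_N^x}\,\big|\,S\big]
  \leqslant\E\big[\e^{u_x\xi^2/2}\,\big|\,S\big]=(1-u_x)^{-1/2}.
\]
Since $-\ln(1-u)\leqslant u/(1-u)$, the right side is at most
$\exp\{u_x/(2(1-2\kappa\beta a))\}$. Multiply over $x$ and use
$\sum_xu_x=2\kappa\beta$.
\end{proof}

\subsection{The delocalized phase (proof of Theorem \ref{thm:D})}

If $\beta<1/\kappa$, choose $a>1/2$ with $2\kappa\beta a<1$. The walk has
period two, so $\Ls\leqslant(N+1)/2$ and $W_N^a(\beta)=0$ for large $N$. By
Proposition~\ref{prop:Z}, $\beta\in\D$.

If $\beta<\beta'\in\D$, choose $a>0$ with $2\kappa\beta'a<1$. Since
$H_N\geqslant0$, we have $W_N^a(\beta)\leqslant W_N^a(\beta')\toP0$, and so
$\beta\in\D$. Thus $\D$ is an interval.

(a)$\Rightarrow$(b). The density of $\P_N^\beta$ with respect to
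$\P[\,\cdot\,|\,\Q_N]$ is $\rho_N:=\e^{\beta H_N/N}/Z_N(\beta)$. By (a) and
Lemma~\ref{lem:lln}, $\rho_N\toP1$. The total variation distance has
expectation $\E[(1-\rho_N)^+]$, which tends to $0$ by bounded convergence.

(b)$\Rightarrow$(c). This follows from Lemma~\ref{lem:LT}, because $S$ is
independent of $\Q_N$.

(c)$\Rightarrow$(a). Choose $a>0$ with $2\kappa\beta a<1$, and apply
Proposition~\ref{prop:Z} to the identity
$Z_N(\beta)\,\P_N^\beta\{\Ls\leqslant aN\}=Z_N^a(\beta)$. \qed

\subsection{Existence of the free energy (proof of Proposition \ref{prop:F})}

We use Kingman's theorem \cite{K68} in the following form. Suppose that
$\theta$ is an ergodic measure-preserving map, and that $X_N\geqslant0$ are
integrable and satisfy $X_{M+N}\leqslant X_M+X_N\circ\theta^M$. Then $X_N/N$
converges a.s.\ and in $L^1$ to the constant $\inf_N\E X_N/N$.

Take $X_N:=\ln Z_N(\beta)$, and let $\theta$ be the shift on charge sequences.
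The Cauchy--Schwarz inequality at each site gives
\begin{equation}\label{eq:CS}
  H_N\leqslant\Ls\sum_{0\leqslant i<N}q_i^2 .
\end{equation}
So $0\leqslant X_N\leqslant\beta\sum_{i<N}q_i^2$, and $X_N$ is integrable. Let
$\tilde Q_N^x$ and $\tilde H_N$ be built from the charges $q_{M+i}$ and the
walk $S_{M+i}-S_M$. Then $Q_{M+N}^x=Q_M^x+\tilde Q_N^{x-S_M}$, and the
inequality $(u+v)^2/(M+N)\leqslant u^2/M+v^2/N$ yields
\[
  \frac{H_{M+N}}{M+N}\leqslant\frac{H_M}{M}+\frac{\tilde H_N}{N}.
\]
Given the charges, the two terms on the right are independent. Hence
$X_{M+N}\leqslant X_M+X_N\circ\theta^M$, and Kingman's theorem applies. Each
$\ln Z_N$ is convex in $\beta$, so $\digamma$ is convex too. \qed

\subsection{The first-order transition (proof of Theorem \ref{thm:fo})}

The next lemma is the main step. Let $c(a)>0$ be the constant of
Lemma~\ref{lem:LT}.

\begin{lemma}\label{lem:key}
Let $a>0$ and $0<\beta<\beta'$. If $2\kappa\beta a<1$ and $\beta\notin\D$, then
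\[
  \digamma(\beta')\geqslant c(a)\,\frac{\beta'-\beta}{\beta}.
\]
\end{lemma}

\begin{proof}
Put $t:=\beta/\beta'$. By H\"older's inequality, applied conditionally on the
charges,
\begin{equation}\label{eq:holder}
  W_N^a(\beta)\leqslant Z_N(\beta')^{t}\;\P\{\Ls>aN\}^{1-t}.
\end{equation}
Almost surely, the right side is at most
$\exp\{N[t\digamma(\beta')-(1-t)c(a)+o(1)]\}$. By Proposition~\ref{prop:Z},
the left side does not tend to $0$ in probability. Hence
$t\digamma(\beta')\geqslant(1-t)c(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fo}]
By the definition of $\D$, the free energy vanishes on $\D\cap[0,\infty)$.
Consider the path that is at the origin at even times and, at each odd time
$i$, is at $e_1:=(1,0,\dots,0)$ if $q_i>0$ and at $-e_1$ otherwise. Its first
$N$ positions have probability at least $(2d)^{-N}$, and along it
$Q_N^{e_1}/N\to\E[q_0^+]/2>0$ a.s. Therefore
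$\digamma(\beta)\geqslant\beta(\E[q_0^+])^2/4-\ln(2d)$, and $\beta_c<\infty$.
A finite convex function on $(0,\infty)$ is continuous, so
$\digamma(\beta_c)=0$.

Fix $a>0$ with $2\kappa\beta_ca<1$, and let $\beta'>\beta_c$.
Lemma~\ref{lem:key} applies to every $\beta>\beta_c$ close enough to
$\beta_c$. Letting $\beta\downarrow\beta_c$ gives
\[
  \frac{\digamma(\beta')}{\beta'-\beta_c}\geqslant\frac{c(a)}{\beta_c}>0
  \qquad\text{for all }\beta'>\beta_c .
\]
In particular, $\digamma>0$ on $(\beta_c,\infty)$. The left side is finite,
and by convexity it is nondecreasing in $\beta'$. This proves \eqref{eq:fo}.

For \eqref{eq:jump}, fix $\beta>\beta_c$ and $0<\varepsilon<1$, and now set
\[
  a:=\frac{1-\varepsilon}{\beta}\Big(\digamma(\beta)+\frac1{2\kappa}\Big),
  \qquad b:=\frac{1-\varepsilon}{2\kappa a}.
\]
Then $2\kappa ba<1$ and $(\beta-b)a=(1-\varepsilon)\digamma(\beta)>0$. On
$\{\Ls\leqslant aN\}$, \eqref{eq:CS} gives $H_N/N\leqslant a\sum_{i<N}q_i^2$.
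Consequently,
\[
  \P_N^\beta\{\Ls\leqslant aN\}=\frac{Z_N^a(\beta)}{Z_N(\beta)}
  \leqslant\frac{Z_N^a(b)}{Z_N(\beta)}
  \exp\Big((1-\varepsilon)\digamma(\beta)\sum_{0\leqslant i<N}q_i^2\Big).
\]
By Lemma~\ref{lem:gauss}, $\sum_NN^{-2}Z_N^a(b)$ has finite mean, so
$Z_N^a(b)=O(N^2)$ a.s. Also $N^{-1}\sum_{i<N}q_i^2\to1$ and
$N^{-1}\ln Z_N(\beta)\to\digamma(\beta)$ a.s. The right side is therefore at
most $\exp\{-\varepsilon\digamma(\beta)N+o(N)\}$, which is \eqref{eq:jump}.
\end{proof}

\appendix
\section{The maximum local time of the random walk}

The following estimate is classical. We include the standard Chernoff
argument.

\begin{lemma}\label{lem:LT}
For every $a>0$ there is $c(a)>0$ such that
$\P\{\Ls>aN\}\leqslant\e^{-c(a)N}$ for all large $N$.
\end{lemma}

\begin{proof}
Let $\tau_k\leqslant\infty$ be the time of the $k$th return of $S$ to the
origin, with $\tau_0:=0$. The walk is null recurrent or transient, so
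$\E\tau_1=\infty$. By Fatou's lemma, $(1-\E\e^{-u\tau_1})/u\to\infty$ as
$u\downarrow0$. We can thus fix $u>0$ with
$\E\e^{-u\tau_1}\leqslant1-2u/a\leqslant\e^{-2u/a}$.

Let $k:=\lfloor aN\rfloor$. If $\Ls>aN$, then for some $i<N$ the walk returns
to $S_i$ at least $k$ times in the $N$ steps after time $i$. A union bound,
Markov's inequality and the strong Markov property give
\[
  \P\{\Ls>aN\}\leqslant N\,\P\{\tau_k\leqslant N\}
  \leqslant N\e^{uN}\big(\E\e^{-u\tau_1}\big)^k
  \leqslant N\e^{2u/a}\e^{-uN}.
\]
Take $c(a):=u/2$.
\end{proof}

\end{document}
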